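\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\set#1{{\left\{ #1 \right\}}}
\def\nats{{\mathbb{N}}}

\begin{document}

\title{Bounded Underapproximations by Grouping Pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Every context-free language $L$ contains an effectively computable bounded
context-free language with the same Parikh image as $L$. We give a short
elementary proof of this theorem. Take a parse tree apart into small pumps,
as in the pumping lemma, and put the pumps back so that all copies of the
same pump go in at once. There are only $K$ different pumps, for a constant
$K$ of the grammar, and it follows that the new yield is a product of $8K+1$
powers of short words. The proof applies to any grammar as it stands and
gives the bounding language by one formula. It needs neither Parikh's
theorem, nor Newton's iteration, nor a reduction to linear languages.
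\end{abstract}

\section{Introduction}

Whether two context-free languages intersect is undecidable, and this is an
obstacle to the analysis of concurrent recursive programs. The question
becomes decidable when one of the languages is {\em bounded}, that is,
contained in $w_1^*\cdots w_k^*$ for some words $w_1,\ldots,w_k$ \cite{GS}.
Ganty, Majumdar and Monmege \cite{GMM} therefore search for program errors
inside a bounded subset of the context-free language $L$ of executions.
Their method rests on the {\em Parikh-boundedness} theorem: one can compute a
bounded context-free subset of $L$ that contains a permutation of every word
of $L$.

The existence of such a subset is due to Latteux and Leguy \cite{LL79} and to
Blattner and Latteux \cite{BL81}. For these two papers we rely on the account
in \cite{GMM}, according to which an explicit construction is hard to extract
from them. The constructive proof in \cite{GMM} has two stages. The first
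replaces $L$ by an iterated substitution of linear languages, using the
convergence of Newton's iteration over commutative idempotent semirings
\cite{EKL07}. The second uses Parikh's theorem to handle the powers of a
language, and then treats regular languages, linear languages and
substitutions in turn. This paper offers the following.

\smallskip\noindent
{\bf A direct proof.}
We replace both stages by a single rearrangement of a parse tree. The proof
consists of three short lemmas: a tree can be taken apart into small pumps,
equal pumps can be put back together, and inserting a power into a product of
powers adds at most four factors. The only result it quotes is that
context-free languages are effectively closed under intersection with regular
languages.

\smallskip\noindent
{\bf A size bound.}
A small variation of the argument gives words $w_1,\ldots,w_k$ of singly
exponential total length, and exponential length is necessary. This is a
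supplement, on which the proof of the theorem does not depend.

\smallskip\noindent
{\bf Related Work.}
The journal version \cite{GMM12} of \cite{GMM} keeps the two-stage plan.
Esparza, Ganty, Kiefer and Luttenberger \cite{EGKL11} give a combinatorial
argument on parse trees that can take the place of Newton's iteration, but it
leaves the second stage to be done.

Our tools come from proofs of Parikh's theorem \cite{Parikh}.
Lemma~\ref{lem:peel} is the pumping argument of \cite{BPS} applied repeatedly.
It appears in this form in the work of Malcher and Pighizzini \cite{MP}, who
apply it to languages that are already bounded, and in that of Sin'ya
\cite{Sinya}, who credits the decomposition to Takahashi. The closest
precedents for Lem.~\ref{lem:group} are the proofs of Parikh's theorem by
Sin'ya and by Rubtsov \cite{Rubtsov}. Both use the fact that one copy of each
pump suffices to host all later insertions. They conclude that the Parikh
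image is semilinear, and do not consider the order of the letters in the
resulting words. The step added here is to stack the copies of each pump and
count the powers in the yield. For finite automata, grouping equal cycles is a
familiar way to obtain linear path schemes (see for instance \cite{BFGHM}),
and our proof can be read as its analogue for trees.

\section{Preliminaries}

Let $\Sigma$ be a finite alphabet. Following \cite{GMM}, we call
$w_1^*\cdots w_k^*$, where $w_1,\ldots,w_k\in\Sigma^*$, an {\em elementary
bounded language}. Its subsets are called {\em bounded}.

\smallskip\noindent
{\bf Parikh Image.}
For $w\in\Sigma^*$, the vector $\Pi(w)\in\nats^\Sigma$ counts the occurrences
of each letter in $w$. For a language $L$, put
$\Pi(L)=\set{\Pi(w)\mid w\in L}$.

\smallskip\noindent
{\bf Grammars and Trees.}
A context-free language (CFL) $L$ is given by a grammar $G$ with initial
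variable $S$. Let $n$ be the number of variables, and let $r\geq 2$ bound the
lengths of the right-hand sides. Unit productions and
$\varepsilon$-productions are allowed.

By a {\em tree} we mean a derivation tree of $G$: each inner node is labeled
by a variable $X$, and its children spell the right-hand side of a production
for $X$ (a single leaf $\varepsilon$ if that side is empty). Leaves may be
labeled by variables. The {\em yield} is the word read off the leaves, and the
{\em height} is the number of edges on a longest path from the root to a leaf.
A {\em parse tree} is a tree with root label $S$ and yield in $\Sigma^*$, so
$L$ is the set of yields of parse trees.

A word is {\em short} if its length is at most $N=r^{n+1}$. Every tree of
height at most $n+1$ has a short yield.

\smallskip\noindent
{\bf Proof Plan.}
We prove Theorem~1 of \cite{GMM}.

\begin{theorem}\label{th:main}
From a grammar for a CFL $L$ one can compute a grammar for a bounded CFL
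$L'\subseteq L$ with $\Pi(L')=\Pi(L)$.
\end{theorem}

\noindent
As in \cite{GMM}, it is enough to solve the following problem.

\begin{problem}\label{pb:main}
From a grammar for $L$, compute an elementary bounded language $B$ with
$\Pi(L\cap B)=\Pi(L)$.
\end{problem}

Indeed, the intersection of a CFL and a regular language is an effectively
computable CFL \cite{HU79}, so we can take $L'=L\cap B$.
Section~\ref{sec:tree} rearranges an arbitrary parse tree, and
Sect.~\ref{sec:bounded} gives a language $B$ that contains the yield of every
rearranged tree.

\section{A Parikh-Equivalent Parse Tree}\label{sec:tree}

\noindent
{\bf Pumps.}
A {\em pump} is a tree of height between $1$ and $n+1$ whose root label is a
variable $X$ and whose yield is $uXv$ with $u,v\in\Sigma^*$. The words $u$ and
$v$ are short. There are finitely many pumps, and we can list them. Let $K$ be
their number.

\smallskip\noindent
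{\bf Insertion.}
Let $p$ be a pump as above and let $m\geq 1$. The {\em power} $p^m$ is the
tree made of $m$ copies of $p$, each attached at the $X$-leaf of the previous
one. It can be {\em inserted} into any parse tree $t$ in which $X$ occurs:
detach the subtree at some node labeled $X$, put $p^m$ in its place, and
reattach the subtree at the $X$-leaf of $p^m$. The result is a parse tree.
Its variables are those of $t$ together with those of $p$, and the yield
changes as follows, where $y$ is the yield of the detached subtree:
\begin{equation}\label{eq:yield}
x\,y\,z\quad\longmapsto\quad x\,u^m\,y\,v^m\,z\enspace.
\end{equation}
So each copy of $p$ adds $\Pi(uv)$ to the Parikh image, wherever it is placed.

\begin{lemma}\label{lem:peel}
Every parse tree can be obtained from a parse tree of height at most $n$ by
inserting pumps one after another.
\end{lemma}
\begin{proof}
We use induction on the number of nodes. A parse tree $t$ of height greater
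than $n$ has a subtree of height exactly $n+1$. A longest path in this subtree
has $n+1$ inner nodes, so two of them have the same label. The subtree at the
upper node, without the proper descendants of the lower node, is a pump $p$.
Replace the subtree at the upper node by the subtree at the lower node. This
gives a parse tree with fewer nodes, from which $t$ is obtained by
inserting~$p$.
\qed
\end{proof}

The number of insertions in Lem.~\ref{lem:peel} depends on the tree. Grouping
equal pumps removes this dependence.

\begin{lemma}\label{lem:group}
For every $w\in L$, some parse tree whose yield has Parikh image $\Pi(w)$ can
be obtained from a parse tree of height at most $n$ by inserting at most $K$
powers of pumps.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:peel}, a parse tree of $w$ is obtained from a parse tree
$t_0$ of height at most $n$ by inserting pumps $p_1,\ldots,p_\ell$ in this
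order. Hence, for every $i$,
\begin{equation}\label{eq:root}
\text{the root label of $p_i$ occurs in one of }t_0,p_1,\ldots,p_{i-1}\enspace.
\end{equation}
Let $q_1,\ldots,q_s$ be the distinct pumps of this sequence, {\em in order of
first occurrence}, and let $m_j$ be the number of occurrences of $q_j$. Then
$s\leq K$.

Start again from $t_0$ and insert $q_1^{m_1},\ldots,q_s^{m_s}$ in this order.
Each step is possible: if $q_j$ first occurs as $p_i$, then
$\set{p_1,\ldots,p_{i-1}}=\set{q_1,\ldots,q_{j-1}}$, so by \eqref{eq:root} the
root label of $q_j$ occurs in the tree built so far. Every pump is used as
often as before, so the final yield has Parikh image $\Pi(w)$.
\qed
\end{proof}

\begin{example}
Take the productions $S\to aXbS\mid\varepsilon$ and $X\to cXd\mid\varepsilon$.
Let $t_0$, $p$ and $q$ be the trees of $S\Rightarrow\varepsilon$, of
$S\Rightarrow aXbS\Rightarrow abS$ and of $X\Rightarrow cXd$. The word
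$acdb\cdot ab\cdot acdb$ is obtained from $t_0$ by inserting $p,q,p,p,q$.
Inserting $p^3$ and then $q^2$ gives, for instance,
$ab\cdot ac^2d^2b\cdot ab$. The order matters, since $X$ does not occur in
$t_0$. Note also that the second insertion cuts the power $(ab)^3$ produced by
the first.
\qed
\end{example}

\section{Constructing the Elementary Bounded Language}\label{sec:bounded}

It remains to account for such cuts. A {\em block} is a word $z^m$ with
$z\in\Sigma^*$ short and $m\geq 0$. In particular, every short word is a
block, including $\varepsilon$.

\begin{lemma}\label{lem:cut}
If $xy$ is a product of $k\geq 1$ blocks and $f$ is a block, then $xfy$ is a
product of $k+4$ blocks.
\end{lemma}
\begin{proof}
The border between $x$ and $y$ divides one of the $k$ blocks, say $z^m$, into
a prefix $z^iz'$ and a suffix $z''z^j$, either of which may be empty. Here
$z'$ and $z''$ are factors of $z$, so they are short. Replace this block by
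the five blocks $z^i,z',f,z'',z^j$.
\qed
\end{proof}

\begin{proposition}\label{prop:main}
Let $z_1,\ldots,z_h$ be the short words over $\Sigma$. Then
\[B=(z_1^*\cdots z_h^*)^{8K+1}\]
solves Pb.~\ref{pb:main}.
\end{proposition}
\begin{proof}
Written out, $B$ is an elementary bounded language. It is computable from $G$,
and it contains every product of at most $8K+1$ blocks.

Let $w\in L$, and let $w'\in L$ be the yield of the parse tree given by
Lem.~\ref{lem:group}, so that $\Pi(w')=\Pi(w)$. The construction of this tree
starts from a short yield, which is one block. By \eqref{eq:yield}, each of
the at most $K$ steps inserts two blocks into the yield. By
Lem.~\ref{lem:cut}, $w'$ is a product of at most $8K+1$ blocks, so $w'\in B$.
Thus $\Pi(L)\subseteq\Pi(L\cap B)$, and the reverse inclusion is clear.
\qed
\end{proof}

\noindent
The proof of Th.~\ref{th:main} is complete.

\section{Application to Size Bounds}

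The verification procedures of \cite{GMM} accept any solution of
Pb.~\ref{pb:main}, so it is natural to ask how small a solution can be. Define
the {\em size} of the expression $w_1^*\cdots w_k^*$ as $|w_1|+\cdots+|w_k|$.
Proposition~\ref{prop:main} uses all pumps and all short words, which gives a
doubly exponential bound. Most of them can be left out.

\begin{proposition}
Problem~\ref{pb:main} has a computable solution of size $r^{O(n|\Sigma|)}$.
For every $k\geq 1$ there is a grammar with $r=|\Sigma|=2$ and $n=2k+2$ for
which every solution has size at least $2^{k-1}$.
\end{proposition}
\begin{proof}
{\bf Upper bound.}
We may assume $L\neq\emptyset$. Let the {\em type} of a tree consist of its
root label, the set of its variables and the Parikh image of its terminal
leaves. Trees of height at most $n+1$ have at most $T=n2^n(N+1)^{|\Sigma|}$
types. By enumeration, choose one representative of each type among the pumps,
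and one of each type among the parse trees of height at most $n$.

In the proof of Lem.~\ref{lem:group}, replace $t_0,p_1,\ldots,p_\ell$ by their
representatives before grouping. This preserves \eqref{eq:root} and the total
Parikh image, and now $s\leq T$. Let $F$ be the set of all factors of the
yields of the representative parse trees and of the words $u,v$ of the
representative pumps. Then $|F|\leq 3T(N+1)^2$. Since $F$ is closed under
taking factors, the proofs of Sect.~\ref{sec:bounded} hold with $F$ in place
of the set of short words and $T$ in place of $K$. The resulting expression
has size at most $(8T+1)\,|F|\,N=r^{O(n|\Sigma|)}$.

\smallskip\noindent
{\bf Lower bound.}
Take the productions $X_0\to a$ and $Y_0\to b$, and $X_{i+1}\to X_iY_i$ and
$Y_{i+1}\to Y_iX_i$ for $0\leq i<k$. The initial variable $X_k$ generates a
single word $w$, the prefix of length $2^k$ of the Thue--Morse sequence. By
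Thue's theorem \cite{Thue}, this sequence has no factor $zzz$ with
$z\neq\varepsilon$. Every solution must contain $w$, and a factorization of
$w$ along the expression repeats each non-empty starred word at most twice.
So the size is at least $|w|/2$.
\qed
\end{proof}

\end{document}
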